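\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\Pow}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Add}{Add}

\title{Models of real-valued strong compactness}
\author{Claude}
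\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\kappa$ is real-valued strongly compact, then the universe is a random extension of a model whose continuum is at most~$\kappa$. Every real-valued measurable, strongly compact or supercompact cardinal above~$\kappa$ has the corresponding two-valued property in that model.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Solovay}, Solovay showed that a measurable cardinal remains real-valued measurable when random reals are added, and that a real-valued measurable cardinal is measurable in an inner model. Fremlin (\cite[P1]{Fremlin}) asked whether the two halves fit together: if~$\mu$ is real-valued measurable, must $\Pow(\mu)$ lie in a random extension of an inner model in which~$\mu$ is measurable? Gitik and Shelah~\cite{GitikShelah} showed that it need not. Further models unlike Solovay's were built by Fuchino, Greenberg and Shelah~\cite{FGS} for measure, and by Greenberg and Shelah~\cite{GS} for category. Behind these papers lies the problem of how much of Solovay's construction can be recovered from its outcome.

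For larger cardinals, even the consistency strength has not been recovered. The forcing half of Solovay's theorem generalises. From a strongly compact cardinal it gives Kunen's model of the product measure extension axiom, which implies the normal Moore space conjecture~\cite{Nyikos}, and from a supercompact cardinal it gives the normal measure axiom; see \cite[\S545, \S555]{MT5}. The inner model half uses $L[I]$, where~$I$ is the null ideal. When~$I$ lives on $\Pow_\kappa\lambda$ this breaks down, because $L[I]\cap\Pow_\kappa\lambda$ may be null.

We show that both difficulties disappear above a single real-valued strongly compact cardinal.

\begin{definition}\label{def:main}
Let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$. We say that~$\kappa$ is \emph{ccc $\lambda$-strongly compact} if $\Pow_\kappa\lambda$ carries a fine, $\kappa$-complete, $\aleph_1$-saturated ideal~$I$, and \emph{ccc $\lambda$-supercompact} if~$I$ can also be taken to be normal. We replace ``ccc'' by \emph{real-valued} if~$I$ is the null ideal of a probability measure defined on all subsets of $\Pow_\kappa\lambda$, and by \emph{Cohen} if the quotient by~$I$ is a Cohen algebra. We omit~$\lambda$ when the property holds for all $\lambda\ge\kappa$.
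\end{definition}

Real-valued $\kappa$-strong compactness of~$\kappa$ is real-valued measurability, and the normal measure axiom says that the continuum is real-valued supercompact. Above the continuum the ccc and real-valued notions agree with the two-valued ones, so the cardinals of interest are those at most $2^{\aleph_0}$. By a \emph{random extension} we mean a generic extension by a measure algebra.

\begin{theorem}\label{thm:main}
Suppose that $\kappa$ is ccc strongly compact. Then~$V$ is a ccc extension of an inner model~$W$ in which $2^{<\kappa}=\kappa$. If~$\kappa$ is real-valued strongly compact, then~$W$ can be chosen so that~$V$ is a random extension of~$W$.
\end{theorem}

So the continuum can exceed a real-valued strongly compact cardinal only because random reals have been added. Removing them restores the large cardinals above~$\kappa$.

\begin{theorem}\label{thm:transfer}
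Let $\kappa$ and $W$ be as in Theorem~\ref{thm:main}, and let $\kappa<\mu\le\lambda$. Then~$\mu$ is ccc $\lambda$-strongly compact in~$V$ if and only if it is $\lambda$-strongly compact in~$W$. The same holds for $\lambda$-supercompactness.
\end{theorem}

Taking $\lambda=\mu$, we see that Fremlin's question has a positive answer for every~$\mu$ above a real-valued strongly compact cardinal, and that the random extension is the whole universe. Letting~$\lambda$ vary, we see that two real-valued strongly compact cardinals yield an inner model with a strongly compact cardinal, and that two real-valued supercompact cardinals yield one with a supercompact cardinal. Since only the first cardinal is lost, we also obtain exact equiconsistencies.

\begin{corollary}\label{cor:equi}
The following are equiconsistent over \textup{ZFC}:
\begin{enumerate}
\item There are infinitely many strongly compact cardinals.
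\item There are infinitely many real-valued strongly compact cardinals below the continuum.
\item There are infinitely many Cohen strongly compact cardinals below the continuum.
\end{enumerate}
The same is true with ``supercompact'' throughout.
\end{corollary}

We do not determine the strength of a single real-valued strongly compact or supercompact cardinal. The first cardinal is a real exception to Theorem~\ref{thm:transfer}, and the bound in Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
Assume \textup{GCH}, and let~$\kappa$ be supercompact. There is a forcing extension~$V$ in which $\kappa=2^{\aleph_0}$ is real-valued supercompact, and such that $2^{\aleph_0}=\kappa$ in every inner model of which~$V$ is a ccc extension.
\end{theorem}

The closest earlier result that we know is due to Fuchino and Usuba~\cite{FU}: a tightly generically hyperhuge cardinal is hyperhuge in the least ground model of the universe. Their embeddings have closure beyond $j(\kappa)$, which Definition~\ref{def:main} does not provide. Goldberg~\cite{Goldberg} used a two-valued strongly compact cardinal to construct a ground model of another kind. Hamkins~\cite{Hamkins} and Viale and Wei\ss~\cite{VW} transferred large cardinal properties down to an inner model which is given in advance; here the task is to find the model. We borrow two techniques. From Usuba~\cite{Usuba} we take the construction of a ground model by interleaving covering functions and applying Bukovsk\'y's theorem. From Hamkins and Laver~\cite{LaverGround} we take the proof that such a model is determined by its small sets.

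\subsection{Proof of Theorem~\ref{thm:main}}

Say that an inner model~$K$ \emph{covers} a function~$f$ \emph{with width~$\theta$} if there is a function $F\in K$, with the same domain, such that $f(\xi)\in F(\xi)$ and $|F(\xi)|\le\theta$ for all~$\xi$. Sizes are computed in~$V$. By Bukovsk\'y's theorem, we are looking for a model which covers all functions but has few reals.

Below~$\kappa$ such a model $L[A]$ is obtained by reflection. The problem is to cover longer functions without constructing more reals, and for this we use the compactness of~$\kappa$ twice. A generic embedding first stretches $L[A]$ past a given~$\lambda$. This produces a cofinal family of small subsets of~$\lambda$ whose positions relative to each other are all described in $L[A]$. We then cover~$f$ on each member of the family, and use the ideal to merge these covers. Once we have a ground model, we enlarge it slightly in order to improve the forcing. The steps are as follows.

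\begin{proposition}\label{prop:main}
Let $\kappa$ be ccc strongly compact.
\begin{enumerate}
\item\label{item:cover} There is a set $A\subseteq\kappa$ such that:
\begin{enumerate}
\item\label{item:local} $L[A]$ computes $\w_1$ correctly, and covers with width~$\aleph_0$ every function from an ordinal below~$\kappa$ into~$\kappa$.
\item\label{item:global} For all $\lambda\ge\kappa$ and $f\colon\lambda\to\lambda$ there is some $E\subseteq\lambda^2$ such that $L[A,E]$ covers~$f$ with width~$\aleph_2$, and has the same bounded subsets of~$\kappa$ as $L[A]$.
\end{enumerate}
\item\label{item:ground} For such~$A$, $V$ is an $\aleph_3$-cc extension of an inner model which contains~$A$ and has the same bounded subsets of~$\kappa$ as $L[A]$.
\item\label{item:ccc} Suppose that $V$ is an $\aleph_3$-cc extension of~$W$, and that~$W$ computes~$\w_1$ correctly and covers with width~$\aleph_0$ every function from~$\w_3$ to~$\w_1$. Then~$V$ is a ccc extension of $W[z]$ for some $z\subseteq\w_3$.
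\item\label{item:random} Suppose that $\kappa$ is real-valued strongly compact and that~$V$ is a ccc extension of~$W$. Then~$V$ is a random extension of $W[z]$ for some $z\subseteq\kappa$.
\end{enumerate}
\end{proposition}

To deduce Theorem~\ref{thm:main}, take~$A$ from~\eqref{item:cover} and a model~$W_0$ from~\eqref{item:ground}. Since $A\subseteq\kappa$ and~$\kappa$ is regular, $2^{<\kappa}=\kappa$ holds in $L[A]$, and hence in~$W_0$. By~\eqref{item:local} and~\eqref{item:ccc}, $V$ is a ccc extension of some $W_1=W_0[z_1]$. In the real-valued case, \eqref{item:random} shows that~$V$ is a random extension of some $W_2=W_1[z_2]$. Each of $z_1,z_2$ is a subset of~$\kappa$ lying in a $\kappa$-cc extension, so adjoining it preserves $2^{<\kappa}=\kappa$ (Fact~\ref{fact:subalgebras}). Thus~$W_1$, respectively~$W_2$, is as required.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects background on ideals, covering and intermediate models. In Section~\ref{sec:coherent} we prove~\eqref{item:cover} of Proposition~\ref{prop:main}, which is the heart of the argument. Section~\ref{sec:ground} proves~\eqref{item:ground} and~\eqref{item:ccc}, and Section~\ref{sec:measure} proves~\eqref{item:random}. Theorem~\ref{thm:transfer} and Corollary~\ref{cor:equi} are proved in Section~\ref{sec:strength}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:first}.

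\section{Preliminaries}\label{sec:prelim}

Ideals are proper. Inner models satisfy ZFC and are definable from parameters; this includes all ground models of~$V$ (see~\cite{LaverGround}). If $j\colon V\to M$ is elementary and~$W$ is an inner model, then $j(W)$ is the corresponding inner model of~$M$.

Throughout, $\kappa$ is weakly inaccessible; by Ulam's theorem this is true of all the cardinals in Definition~\ref{def:main}. A set is \emph{small} if its size is less than~$\kappa$. A \emph{$\theta$-chain} is a weakly $\subseteq$-increasing sequence of length~$\theta$. A family $\X\subseteq\Pow_\kappa Z$ is an \emph{$\w_2$-club} if it is cofinal in $\Pow_\kappa Z$ and closed under unions of $\w_2$-chains. Interleaving shows that the intersection of two $\w_2$-clubs is an $\w_2$-club.

If $x$ is a set of ordinals and~$E$ is a set of ordinals or of pairs of ordinals, then $\pi_x(E)$ is the result of restricting~$E$ to~$x$ and copying it to $\otp(x)$ by the order isomorphism. So
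\begin{equation}\label{eq:collapse}
\pi_x(E)=\pi_{\pi_y(x)}\bigl(\pi_y(E)\bigr)\qquad\text{whenever }x\subseteq y.
\end{equation}
Using a pairing function, we apply statements about sets of ordinals to relations as well.

\subsection{Saturated ideals}

The following is standard; see \cite[\S2]{Foreman}.

\begin{fact}\label{fact:ultrapower}
Let $I$ be a fine, $\kappa$-complete, $\aleph_1$-saturated ideal on $\Pow_\kappa\lambda$, and let~$G$ be generic for its quotient, which is ccc. The generic ultrapower gives an elementary embedding $j\colon V\to M\subseteq V[G]$ with critical point~$\kappa$, where~$M$ is transitive and closed under $\kappa$-sequences in $V[G]$. The identity function represents a set $s\supseteq j[\lambda]$ with $|s|^M<j(\kappa)$; in particular $\lambda<j(\kappa)$. If~$I$ is normal then $s=j[\lambda]$.
\end{fact}

Suppose that $\kappa$ is ccc strongly compact and that $\X$ is cofinal in $\Pow_\kappa Z$. Pushing an ideal forward along a map which sends each small subset of~$Z$ to a superset in~$\X$, we obtain a fine, $\kappa$-complete, $\aleph_1$-saturated ideal on~$\X$. Each small subset of~$Z$ is then contained in almost every $y\in\X$.

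\begin{fact}\label{fact:bounded}
With respect to a $\kappa$-complete, $\aleph_1$-saturated ideal, every function into~$\w_2$ is bounded almost everywhere. Indeed, only countably many of its fibres are positive, and the union of the others is null.
\end{fact}

\subsection{Covering and approximation}

\begin{fact}[Bukovsk\'y~\cite{Bukovsky}; see also \cite{Usuba}]\label{fact:Bukovsky}
Let $W$ be an inner model and~$\theta$ an infinite cardinal. Then~$V$ is a $\theta^+$-cc extension of~$W$ if and only if~$W$ covers with width~$\theta$ every function from an ordinal to the ordinals.
\end{fact}

Usuba~\cite[\S4]{Usuba} showed that covering of this kind implies an approximation property. We prove the local form that we need.

\begin{lemma}\label{lem:approx}
Let $K$ be an inner model, $\theta$ an infinite cardinal and~$\delta$ an ordinal. Let $Y\in K$ be a cofinal subset of $[\delta]^{\le\theta^+}$. Suppose that~$K$ covers with width~$\theta$ every function from~$Y$ to $\Pow(\delta)^K$. Then:
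\begin{enumerate}
\item If $a\subseteq\delta$ and $a\cap y\in K$ for all $y\in Y$, then $a\in K$.
\item $\Pow(\delta)^K$ is closed under unions of $\theta^{++}$-chains.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F\in K$ cover the function $y\mapsto a\cap y$ with width~$\theta$. The variables $y,y'$ range over~$Y$. Call $t\subseteq y$ \emph{alive at~$y$} if for every $y'\supseteq y$ there is some $t'\in F(y')$ with $t'\cap y=t$. Say that $(y,t)$ \emph{splits at} $y'\supseteq y$ if two distinct sets alive at~$y'$ both meet~$y$ in~$t$. These notions are defined in~$K$, and $a\cap y$ is always alive at~$y$.

If some $(y,a\cap y)$ splits nowhere, then for each $y'\supseteq y$, the set $a\cap y'$ is the only one alive at~$y'$ which meets~$y$ in $a\cap y$. This defines~$a$ in~$K$.

Suppose instead that every $(y,a\cap y)$ splits somewhere. Any $\theta^+$ elements of~$Y$ have an upper bound in~$Y$. So in~$K$ we can build an increasing sequence $\seq{y_i:i\le\theta^+}$ such that for all $t\in F(y_i)$, if $(y_i,t)$ splits somewhere then it splits at a subset of~$y_{i+1}$. For each $i<\theta^+$ there is then some $t_i\in F(y_{\theta^+})$ which agrees with~$a$ on~$y_i$ but not on~$y_{i+1}$. The~$t_i$ are distinct, contradicting $|F(y_{\theta^+})|\le\theta$.

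For (2), note that a $\theta^{++}$-chain stabilises on each $y\in Y$, and apply~(1).
\end{proof}

\begin{corollary}\label{cor:cccapprox}
Suppose that $V$ is a ccc extension of~$K$, and let $Z\in K$.
\begin{enumerate}
\item If $a\subseteq Z$ and $a\cap y\in K$ for all $y\in K$ of size at most~$\aleph_1$, then $a\in K$.
\item $K\cap\Pow_\kappa Z$ is an $\w_2$-club.
\end{enumerate}
\end{corollary}

The next lemma is how we will control the reals of a model.

\begin{lemma}\label{lem:condensation}
Let $K$ be an inner model, let $\lambda\ge\kappa$, and let $\X\subseteq\Pow_\kappa\lambda$ be an $\w_2$-club. Let $C$ and~$D$ be subsets of~$\lambda$ or of~$\lambda^2$ such that $\pi_x(C),\pi_x(D)\in K$ for all $x\in\X$. Then every bounded subset of~$\kappa$ in $L[C,D]$ belongs to~$K$.
\end{lemma}

\begin{proof}
Let $t\subseteq\gamma<\kappa$ belong to $L_\chi[C,D]$, where $\chi>\lambda$ is regular. Build an $\w_2$-chain of small models $N_i\prec(L_\chi[C,D],\in,C,D)$, together with sets $x_i\in\X$, such that $\gamma\cup\{t,\lambda\}\subseteq N_0$ and $N_i\cap\lambda\subseteq x_i\subseteq N_{i+1}$. Let~$N$ be the union of the~$N_i$. Then $x=N\cap\lambda$ is in~$\X$. The transitive collapse of~$N$ has the form $L_{\bar\chi}[\pi_x(C),\pi_x(D)]$, so it is contained in~$K$, and the collapsing map fixes~$t$.
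\end{proof}

\subsection{Intermediate models}

Suppose that $V=W[H]$, where~$H$ is generic for a complete Boolean algebra~$\BB$ of~$W$. For $x\subseteq\BB$ in~$W$, let~$\BB_x$ be the complete subalgebra generated by~$x$, and let
\[ W_x=W[H\cap\BB_x]=W[H\cap x].\]

\begin{fact}\label{fact:subalgebras}\
\begin{enumerate}
\item If $z\subseteq\gamma$, then $W[z]=W_x$, where~$x$ consists of the Boolean values of the statements $\xi\in\dot z$ for $\xi<\gamma$.
\item $V$ is an extension of~$W_x$ by the quotient $\BB/\BB_x$. If~$\BB$ is ccc, or a measure algebra, then so is the quotient in~$W_x$.
\item If $2^{<\kappa}=\kappa$, $\BB$ is $\kappa$-cc and $|x|\le\kappa$ in~$W$, then $2^{<\kappa}=\kappa$ in~$W_x$.
\end{enumerate}
\end{fact}

For (1) and (2) see \cite[Chapters 15, 16]{Jech} and \cite[\S556]{MT5}. For~(3), note that $|\BB_x|\le\kappa$, and count names.

Let $\gamma$ be an infinite ordinal, and identify $\Pow(\gamma)$ with~$2^\gamma$. We call $z\subseteq\gamma$ \emph{measure-generic over} an inner model~$K$ if there is a Baire probability measure~$m$ on~$2^\gamma$, coded in~$K$, such that~$z$ lies in no $m$-null Baire set coded in~$K$. Baire sets and Baire measures are coded by subsets of~$\gamma$, so this depends only on~$z$ and $\Pow(\gamma)^K$. In a random extension of~$K$, every $z\subseteq\gamma$ is measure-generic over~$K$: let~$m$ be the distribution of a name for~$z$. We need a converse.

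\begin{lemma}\label{lem:localmeasure}
Suppose that $\BB$ is ccc and forces that every bounded subset of~$\kappa$ is measure-generic over~$W$. Then in~$W$, $\BB_x$ is a measure algebra for every small~$x$.
\end{lemma}

\begin{proof}
Work in $W$. List $x\cup\{1\}$ as $\seq{b_\xi:\xi<\gamma}$ with $\w\le\gamma<\kappa$, and let~$\dot z$ name $\{\xi:b_\xi\in H\}$. For Baire $S\subseteq2^\gamma$, let $h(S)$ be the Boolean value of $\dot z\in S$. Then~$h$ is a $\sigma$-homomorphism, and by the chain condition its range is~$\BB_x$. Again by the chain condition, there are measures~$m_n$ ($n<\w$) such that~$\dot z$ is forced to be measure-generic by way of one of them. Let $m=\sum_n2^{-n-1}m_n$. Then~$h$ vanishes on $m$-null sets. So~$\BB_x$ is the quotient of the measure algebra of~$m$ by a $\sigma$-ideal. Such an ideal is principal, and so the quotient is a measure algebra.
\end{proof}

\section{Coherent families}\label{sec:coherent}

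In this section and the next two, $\kappa$ is ccc strongly compact. We begin with the covering model below~$\kappa$.

\begin{lemma}\label{lem:smallfamily}
For each $\gamma<\kappa$ there is a small family~$\F_\gamma$ of functions $F\colon\gamma\times\w\to\gamma$ such that for every $f\colon\gamma\to\gamma$, some $F\in\F_\gamma$ satisfies $f(\xi)\in\{F(\xi,n):n<\w\}$ for all~$\xi$.
\end{lemma}

\begin{proof}
Let $\F$ be the set of all functions from $\gamma\times\w$ to~$\gamma$, and take $j\colon V\to M$ as in Fact~\ref{fact:ultrapower}, with $\lambda\ge|\F|$. As~$j$ fixes each element of~$\F$, there is some $s\in M$ with $\F\subseteq s\subseteq j(\F)$ and $|s|^M<j(\kappa)$. Since $V[G]$ is a ccc extension, every $f\colon\gamma\to\gamma$ in~$M$ is captured in the required way by an element of~$\F$. So~$s$ witnesses the statement in~$M$, and the lemma follows by elementarity.
\end{proof}

Enumerate each $\F_\gamma$ in length less than~$\kappa$, and let $A\subseteq\kappa$ code the sequence of these enumerations. For the rest of the section, $K=L[A]$. By the choice of~$\F_\gamma$ and the regularity of~$\kappa$, $K$ covers with width~$\aleph_0$ every function from an ordinal below~$\kappa$ into~$\kappa$. Every countable subset of~$\kappa$ is contained in a set $F[\w\times\w]$, which is countable in~$K$; so $\w_1^K=\w_1$. This gives~\eqref{item:local} of Proposition~\ref{prop:main}.

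Call a binary relation~$E$ \emph{narrow} if every section $E(\xi)=\{\eta:(\xi,\eta)\in E\}$ has size at most~$\aleph_1$.

\begin{lemma}\label{lem:K}
Let $\delta<\kappa$.
\begin{enumerate}
\item Every infinite subset of~$\delta$ is contained in an element of $\Pow(\delta)^K$ of the same size.
\item Every narrow relation on~$\delta$ is contained in a narrow relation on~$\delta$ which belongs to~$K$.
\item $\Pow(\delta)^K$ is closed under unions of $\w_2$-chains.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover an enumeration of the set. For~(2), cover a function on $\delta\times\w_1$ which enumerates the sections. For~(3) we may assume that $\delta\ge\w_1$. Let $Y=\{F[\w_1\times\w]:F\in\F_\delta\}$. This family belongs to~$K$ and is cofinal in $[\delta]^{\le\aleph_1}$. In~$K$ we have $|Y|<\kappa$ and $|\Pow(\delta)|\le\kappa$. So Lemma~\ref{lem:approx} applies with $\theta=\aleph_0$.
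\end{proof}

Above $\kappa$ the model~$K$ need not cover anything. The following is our substitute for a cofinal family of small sets in~$K$.

\begin{definition}
An $\w_2$-club $\X\subseteq\Pow_\kappa\lambda$ is \emph{coherent} if $\pi_y(x)\in K$ whenever $x\subseteq y$ are elements of~$\X$.
\end{definition}

\begin{lemma}\label{lem:coherent}
For every $\lambda\ge\kappa$ there is a coherent $\w_2$-club in $\Pow_\kappa\lambda$.
\end{lemma}

\begin{proof}
Consider the generic embedding $j\colon V\to M\subseteq V[G]$ of Fact~\ref{fact:ultrapower}, and let $K^*=L[j(A)]$. Since $\lambda<j(\kappa)$, Lemma~\ref{lem:K} holds in~$M$ for~$K^*$ and $\delta=\lambda$. The model~$M$ contains all small subsets of~$\lambda$ from $V[G]$, and all $\w_2$-chains of them. Hence it is forced that $K^*\cap\Pow_\kappa\lambda$ is an $\w_2$-club in $V[G]$. In~$V$, let
\[ \X=\{x\in\Pow_\kappa\lambda\,:\ \Vdash \check x\in\dot K^*\}. \]
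This family is closed under unions of $\w_2$-chains.

To see that it is cofinal, start with any $x_0\in\Pow_\kappa\lambda$ and define a continuous $\w_2$-chain $\seq{x_i}$ in~$V$. Given~$x_i$, let~$\dot y_i$ name an element of $K^*\cap\Pow_\kappa\lambda$ which contains~$x_i$. By the chain condition there is some $x_{i+1}\in\Pow_\kappa\lambda$ which is forced to contain~$\dot y_i$. The union of the~$x_i$ is forced to be the union of the chain $\seq{\dot y_i}$, and so belongs to~$\X$.

Finally, let $x\subseteq y$ be in~$\X$ and let $t=\pi_y(x)$. This is a bounded subset of~$\kappa$, so $j(t)=t$. Also $t\in L[j(A)]$, because $x$ and~$y$ are there. By elementarity, $t\in L[A]$.
\end{proof}

\begin{proposition}\label{prop:merge}
Let $\X\subseteq\Pow_\kappa\lambda$ be a coherent $\w_2$-club, and let $f\colon\lambda\to\lambda$. There is a relation $E\subseteq\lambda^2$, containing the graph of~$f$ and with all sections of size at most~$\aleph_2$, such that $\pi_x(E)\in K$ for all $x\in\X$.
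\end{proposition}

\begin{proof}
Fix a fine, $\kappa$-complete, $\aleph_1$-saturated ideal~$I$ on~$\X$. We define a continuous $\w_2$-chain $\seq{E_i}$ of narrow relations on~$\lambda$, starting with $E_0=f$.

Suppose that $E_i$ is given. For each $y\in\X$, apply Lemma~\ref{lem:K}(2) to $\pi_y(E_i)$ and copy the result back to~$y$. This gives a narrow relation~$D_i^y$ with
\[ E_i\cap y^2\subseteq D_i^y\subseteq y^2\qquad\text{and}\qquad\pi_y(D_i^y)\in K. \]
Let
\[ E_{i+1}=\bigl\{(\xi,\eta)\,:\,\{y\in\X:(\xi,\eta)\in D_i^y\}\notin I\bigr\}. \]
Since $I$ is fine, $E_i\subseteq E_{i+1}$. To see that $E_{i+1}$ is narrow, suppose that $\seq{\eta_\alpha:\alpha<\w_2}$ are distinct elements of $E_{i+1}(\xi)$. The function $y\mapsto\sup\{\alpha:(\xi,\eta_\alpha)\in D_i^y\}$ takes values in~$\w_2$, so by Fact~\ref{fact:bounded} it is almost everywhere below some $\beta<\w_2$. Then $\eta_\beta\notin E_{i+1}(\xi)$, a contradiction. Narrowness is also preserved at limit stages below~$\w_2$.

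Let $E=\bigcup_{i<\w_2}E_i$, and fix $x\in\X$. For each $i<\w_2$ and each $(\xi,\eta)\in x^2\setminus E_{i+1}$, the set of~$y$ with $(\xi,\eta)\in D_i^y$ is null. There are fewer than~$\kappa$ of these sets, so a single $y\supseteq x$ in~$\X$ avoids them all. For this~$y$,
\[ E_i\cap x^2\ \subseteq\ D_i^y\cap x^2\ \subseteq\ E_{i+1}\cap x^2\qquad\text{for all }i<\w_2. \]
So $\seq{\pi_x(D_i^y):i<\w_2}$ is a chain whose union is $\pi_x(E)$. By coherence and~\eqref{eq:collapse}, each of its terms is in~$K$. By Lemma~\ref{lem:K}(3), so is the union.
\end{proof}

We can now prove~\eqref{item:global} of Proposition~\ref{prop:main}. Take~$\X$ from Lemma~\ref{lem:coherent} and~$E$ from Proposition~\ref{prop:merge}. The sections of~$E$ show that $L[A,E]$ covers~$f$ with width~$\aleph_2$. By Lemma~\ref{lem:condensation}, it remains to check that $\pi_x(A)\in K$ for $x\in\X$. Choose $\gamma<\kappa$ containing $x\cap\kappa$, and $y\in\X$ containing $x\cup\gamma$. Then $\pi_y(A\cap\gamma)=A\cap\gamma\in K$, and so by~\eqref{eq:collapse}, $\pi_x(A)=\pi_x(A\cap\gamma)\in K$.

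\section{The ground model}\label{sec:ground}

We next assemble the models $L[A,E]$ into one. For a cardinal $\nu\ge\kappa$, call a model \emph{$\nu$-good} if it has the form $L[X]$ for a set of ordinals~$X$, has the same bounded subsets of~$\kappa$ as $L[A]$, and covers with width~$\aleph_2$ every function from~$\nu$ to~$\nu$. This becomes more restrictive as~$\nu$ grows.

For every $\nu$ there is a $\nu$-good model containing~$A$. Indeed, list the functions from~$\nu$ to~$\nu$ as $\seq{f_\zeta:\zeta<2^\nu}$, and apply~\eqref{item:global} to the function $\nu\cdot\zeta+\xi\mapsto f_\zeta(\xi)$.

\begin{lemma}\label{lem:unique}
Let $\delta\ge\kappa$ and $\nu>2^\delta$ be cardinals. Any two $\nu$-good models have the same subsets of~$\delta$.
\end{lemma}

\begin{proof}
For a $\nu$-good model~$N$, let $Y^N$ be the set of $y\in\Pow(\delta)^N$ of order type less than~$\w_4$. It belongs to~$N$, and by covering it is cofinal in $[\delta]^{\le\aleph_3}$. In~$N$, the size of $\Pow(\delta)$ is less than~$\nu$. So Lemma~\ref{lem:approx} applies to~$N$ and~$Y^N$, with $\theta=\aleph_2$.

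Now let $N$ and $N'$ be $\nu$-good, let $a\in\Pow(\delta)^N$, and let $y\in Y^{N'}$. Starting with~$y$, build an $\w_4$-chain whose terms lie alternately in~$Y^{N'}$ and in~$Y^N$. By Lemma~\ref{lem:approx}(2), its union~$x$ lies in both models. The set $\pi_x(a)$ is a bounded subset of~$\kappa$ in~$N$, and so is in~$N'$. Hence $a\cap x$, and with it $a\cap y$, is in~$N'$. By Lemma~\ref{lem:approx}(1), $a\in N'$.
\end{proof}

Coding transitive sets by sets of ordinals, we see that for each~$\alpha$, once~$\nu$ is large enough, all $\nu$-good models have the same sets of rank below~$\alpha$. Let~$W$ be the class of sets which, for all sufficiently large~$\nu$, belong to every $\nu$-good model. For each~$\alpha$ we have $W\cap V_\alpha=N\cap V_\alpha$ for some good~$N$ containing~$A$. So~$W$ is transitive, almost universal and closed under the G\"odel operations, and it contains a well-ordering of each of its elements. It is therefore an inner model (\cite[Theorem~13.9]{Jech}).

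For the same reason, $W$ contains~$A$, has the same bounded subsets of~$\kappa$ as $L[A]$, and covers with width~$\aleph_2$ every function from an ordinal to the ordinals. Fact~\ref{fact:Bukovsky} now gives~\eqref{item:ground} of Proposition~\ref{prop:main}.

\medskip

We turn to~\eqref{item:ccc}. Let $W$ be as in its statement, and let $\tau=\w_3^V$. Write $V=W[H]$, where~$H$ is generic for a $\tau$-cc complete Boolean algebra~$\BB$. Let $p_0\in H$ force that~$\w_1$ is preserved and that~$W$ covers with width~$\aleph_0$ every function from~$\tau$ to~$\w_1$.

\begin{lemma}\label{lem:ccc}
In $W$, for every non-zero $p\le p_0$ there are $x\subseteq\BB$ of size at most~$\tau$, and a non-zero $q\le p$ in~$\BB_x$, such that $q\Vdash_{\BB_x}$ ``$\,\BB/\BB_x$ is ccc''.
\end{lemma}

\begin{proof}
Suppose that this fails for~$p$. If $p\in x$ and $|x|\le\tau$, then~$p$ forces that $\BB/\BB_x$ has an uncountable antichain. Names for elements of the quotient correspond to elements of~$\BB$. So there is an antichain $\seq{a_\xi:\xi<\w_1}$ in~$\BB$ below~$p$, each of whose members meets every non-zero element of~$\BB_x$ below~$p$.

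Define a continuous $\tau$-chain $\seq{x_i}$ by letting $x_0=\{p\}$, and obtaining $x_{i+1}$ by adding to~$x_i$ such an antichain $\seq{a^i_\xi:\xi<\w_1}$ for~$x_i$. As~$\tau$ is regular and~$\BB$ is $\tau$-cc, $\bigcup_{i<\tau}\BB_{x_i}$ is a complete subalgebra of~$\BB$.

Let $\dot f(i)$ name the~$\xi$ for which $a^i_\xi$ is in the generic filter, or~$0$ if there is none. By the choice of~$p_0$, there are a function $g\colon\tau\to\w_1$ and a non-zero condition below~$p$ forcing that $\dot f(i)\ne g(i)$ for all~$i$. Hence
\[ b=p-\bigvee_{i<\tau}a^i_{g(i)} \]
is non-zero. But $b$ belongs to some~$\BB_{x_i}$, and is disjoint from $a^i_{g(i)}$. This is a contradiction.
\end{proof}

By genericity, $H$ contains such a~$q$. For the corresponding~$x$, the universe is a ccc extension of~$W_x$, and $H\cap x$ is coded over~$W$ by a subset of~$\w_3$. This proves~\eqref{item:ccc}.

\section{Recovering the measure algebra}\label{sec:measure}

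Here we prove~\eqref{item:random} of Proposition~\ref{prop:main}. Let $V=W[H]$, where~$H$ is generic for a ccc complete Boolean algebra~$\BB$. We first deal with bounded subsets of~$\kappa$. This is the only step in which the ideals have to come from measures.

\begin{lemma}\label{lem:locallyrandom}
Suppose that $\kappa$ is real-valued strongly compact, and let $\w\le\gamma<\kappa$. There is a small $u_\gamma\subseteq\BB$ in~$W$ such that whenever $y\in W$ and $u_\gamma\subseteq y\subseteq\BB$, every subset of~$\gamma$ is measure-generic over~$W_y$.
\end{lemma}

\begin{proof}
Take $j\colon V\to M\subseteq V[G]$ as in Fact~\ref{fact:ultrapower}, with $\lambda\ge|\BB|$ and with $V[G]$ a random extension of~$V$. Since~$M$ is a ccc extension of $j(W)$, there is some $s\in j(W)$ with $j[\BB]\subseteq s\subseteq j(\BB)$ and $|s|^M<j(\kappa)$. By elementarity, it suffices to show that~$s$ has the required property in~$M$. So let $y\in j(W)$ with $s\subseteq y\subseteq j(\BB)$, and let
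\[ N=j(W)[j(H)\cap y]. \]
Note that $M$ is a ccc extension of~$N$.

First, every bounded subset~$t$ of~$\kappa$ in~$V$ belongs to~$N$. For $t\in W_x$ for some small~$x$, and $j(x)=j[x]\subseteq y$; so $t=j(t)\in j(W)[j(H)\cap j(x)]\subseteq N$.

Next, let $C\in N$ be a set of ordinals with $\Pow(\gamma)^N\subseteq L[C]$. We claim that
\begin{equation}\label{eq:same}
\Pow(\gamma)^{V[C]}=\Pow(\gamma)^N.
\end{equation}
Let $t\subseteq\gamma$ be in $V[C]$. Then $t\in L[C,D]$ for some set of ordinals $D\in V$. Take $\delta\ge\kappa$ containing $C$ and~$D$, and work in $V[G]$. By Corollary~\ref{cor:cccapprox}, $V\cap\Pow_\kappa\delta$ is an $\w_2$-club. By the same corollary applied in~$M$, and the closure of~$M$, so is $N\cap\Pow_\kappa\delta$. Let~$\X$ be their intersection. For $x\in\X$ we have $\pi_x(C)\in N$. Also, $\pi_x(D)$ is a bounded subset of~$\kappa$ in~$V$, and so is in~$N$. By Lemma~\ref{lem:condensation}, $t\in N$. This proves~\eqref{eq:same}.

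By Fact~\ref{fact:subalgebras}, $V[G]$ is a random extension of $V[C]$. So every subset of~$\gamma$ in~$M$ is measure-generic over $V[C]$, and by~\eqref{eq:same}, over~$N$.
\end{proof}

We will need to combine measures on the small subalgebras of~$\BB$. Averaging them would give a measure in~$V$, whereas we need one in~$W$. Instead, we show that after a common normalisation, almost all of them agree.

\begin{proposition}\label{prop:glue}
Suppose that in~$W$, $\BB_x$ is a measure algebra for every small~$x$. Then~$\BB$ is a measure algebra in~$W$.
\end{proposition}

\begin{proof}
In this proof, measures are strictly positive, countably additive probability measures, and both they and their densities are taken in~$W$. Let $\X=W\cap\Pow_\kappa\BB$, which is an $\w_2$-club. In~$V$, fix a fine, $\kappa$-complete, $\aleph_1$-saturated ideal on~$\X$. For each $x\in\X$ fix a measure~$m_x$ on~$\BB_x$.

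For $u\subseteq y$ in $\X$, let $m_y^u$ be the measure on~$\BB_y$ whose density with respect to~$m_y$ is $dm_u/d(m_y\rest\BB_u)$. It is the only measure on~$\BB_y$ which extends~$m_u$ and has a $\BB_u$-measurable density with respect to~$m_y$. Observe:
\begin{itemize}
\item[$(*)$] If $u\subseteq x\subseteq y$ and $d(m_y\rest\BB_x)/dm_x$ is $\BB_u$-measurable, then $m_y^u\rest\BB_x=m_x^u$.
\end{itemize}
Indeed, $m_y^u\rest\BB_x$ extends~$m_u$, and its density with respect to~$m_x$ is a product of two $\BB_u$-measurable functions.

We claim that there is some $u\in\X$ such that for every $x\supseteq u$ in~$\X$, the function $y\mapsto m_y^u\rest\BB_x$ is constant almost everywhere. If not, then we can build an $\w_2$-chain $\seq{u_i}$ in~$\X$ such that for no~$i$ is $y\mapsto m_y^{u_i}\rest\BB_{u_{i+1}}$ constant almost everywhere. Let $x=\bigcup_iu_i\in\X$. As~$\BB$ is ccc, each element of~$\BB_x$ lies in~$\BB_c$ for a countable $c\subseteq x$. So for each $y\supseteq x$, the density $d(m_y\rest\BB_x)/dm_x$ is $\BB_{u_{i(y)}}$-measurable for some $i(y)<\w_2$. By Fact~\ref{fact:bounded}, there is some $i<\w_2$ with $i(y)\le i$ for almost all~$y$. By~$(*)$, $m_y^{u_i}\rest\BB_x=m_x^{u_i}$ for almost all~$y$. This contradicts the choice of $u_{i+1}$, and proves the claim.

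Fix such a $u$. For $b\in\BB$, let $m(b)$ be the value which $m_y^u(b)$ takes for almost all~$y$. For every $x\in\X$, the restriction $m\rest\BB_x$ belongs to~$W$ and is a measure there. Apply Corollary~\ref{cor:cccapprox}(1) to the set of pairs $(b,q)$ with~$q$ rational and $q<m(b)$; we see that $m\in W$. In~$W$, every countable subset of~$\BB$ lies in some~$\BB_x$, and so~$m$ is a measure on~$\BB$.
\end{proof}

Now suppose that $\kappa$ is real-valued strongly compact. By the chain condition, there is some $y\subseteq\BB$ in~$W$, of size at most~$\kappa$, which contains all the sets~$u_\gamma$ of Lemma~\ref{lem:locallyrandom}. Then $W_y=W[z]$ for some $z\subseteq\kappa$, and~$V$ is an extension of~$W_y$ by a ccc complete Boolean algebra~$\BB'$. Restricting to a condition in the generic filter, we may assume that~$\BB'$ forces every bounded subset of~$\kappa$ to be measure-generic over~$W_y$. Lemma~\ref{lem:localmeasure} and Proposition~\ref{prop:glue}, applied to~$W_y$ and~$\BB'$, show that~$\BB'$ is a measure algebra in~$W_y$. This proves~\eqref{item:random}, and with it Theorem~\ref{thm:main}.

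\section{Consistency strength}\label{sec:strength}

One direction of Theorem~\ref{thm:transfer} is the known forcing construction; see \cite{Solovay}, \cite[\S555]{MT5} and the duality theorem in~\cite{Foreman}.

\begin{fact}\label{fact:up}
Let $\mu$ be $\lambda$-strongly compact. Then~$\mu$ is ccc $\lambda$-strongly compact in every ccc extension, real-valued $\lambda$-strongly compact in every random extension, and Cohen $\lambda$-strongly compact after adding at least~$\mu$ Cohen reals. The same holds for $\lambda$-supercompactness.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $V=W[H]$, and let~$I$ be a fine, $\mu$-complete, $\aleph_1$-saturated ideal on $\Pow_\mu\lambda$. We first arrange that~$I$ concentrates on $X=(\Pow_\mu\lambda)^W$. Since~$X$ is cofinal, for strong compactness we can simply push~$I$ forward.

If $I$ is normal, we show that it already concentrates on~$X$. Let $j\colon V\to M\subseteq V[G]$ be any generic ultrapower by~$I$, and let $y\in j(W)$ have size at most~$\aleph_1$. Since $V[G]$ is a ccc extension of~$W$, the set $\{\xi<\lambda:j(\xi)\in y\}$ is contained in some $b\subseteq\lambda$ in~$W$ of size at most~$\aleph_1$. Then
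\[ y\cap j[\lambda]=y\cap j[b]=y\cap j(b)\in j(W). \]
By Corollary~\ref{cor:cccapprox} in~$M$, we have $j[\lambda]\in j(W)$, and so $j[\lambda]\in j(X)$, as required.

Let $p\in H$ force that $\dot I$ is an ideal on~$X$ with the properties above. In~$W$, let
\[ J=\{Y\subseteq X\,:\,p\Vdash\check Y\in\dot I\}. \]
This is a fine, $\mu$-complete ideal, which is normal if~$I$ is. It is also $\aleph_1$-saturated. For suppose that $\seq{Y_\alpha:\alpha<\w_1}$ are $J$-positive, with pairwise intersections in~$J$. Choose $p_\alpha\le p$ forcing $Y_\alpha\notin\dot I$. By the chain condition, some generic filter contains uncountably many of the~$p_\alpha$, contradicting the saturation of~$\dot I$.

In $W$ we have $2^{\aleph_0}\le\kappa<\mu$, so the argument of Ulam and Tarski shows that~$J$ has an atom. Otherwise, starting from~$X$, split each positive set into two positive parts, and take intersections at limit stages. By saturation, every branch reaches a null set at a countable stage. So~$X$ is a union of at most $2^{\aleph_0}$ null sets, which is impossible.

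If $Y$ is an atom, then $\{Z\subseteq X:Y\setminus Z\in J\}$ is a fine, $\mu$-complete ultrafilter in~$W$, and it is normal if~$J$ is. The converse direction is Fact~\ref{fact:up}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equi}]
Given strongly compact cardinals $\kappa_0<\kappa_1<\cdots$, add $(\sup_n\kappa_n)^+$ random or Cohen reals. By Fact~\ref{fact:up}, this gives~(2) or~(3). Conversely, either of~(2) and~(3) provides ccc strongly compact cardinals $\kappa_0<\kappa_1<\cdots$. Apply Theorem~\ref{thm:main} to~$\kappa_0$. By Theorem~\ref{thm:transfer}, every~$\kappa_n$ with $n\ge1$ is strongly compact in~$W$. The argument for supercompactness is identical.
\end{proof}

\section{The first cardinal}\label{sec:first}

To prove Theorem~\ref{thm:sharp}, we code~$\kappa$ random reals into data which ccc forcing cannot alter. For regular uncountable~$\mu$, let~$\mathfrak d_\mu$ be the cofinality of ${}^\mu\mu$ under pointwise domination. In a ccc extension, every function from~$\mu$ to~$\mu$ is dominated by an old one, and every infinite family of old functions is contained in an old family of the same size. Hence ccc forcing preserves~$\mathfrak d_\mu$.

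Let $V_0$ satisfy GCH, with~$\kappa$ supercompact. By~\cite{Laver} there is a function $\ell\colon\kappa\to\kappa$ such that for every cardinal $\lambda\ge\kappa$, some normal fine ultrafilter on $\Pow_\kappa\lambda$ gives an embedding~$j$ with $j(\ell)(\kappa)=\lambda$. Consider the club of infinite cardinals below~$\kappa$ which are closed under~$\ell$ and under $\xi\mapsto\xi^{+\w}$. Let~$D$ be the set of its non-limit points. For $(\alpha,n)\in D\times\w$, let $\mu_{\alpha,n}=\alpha^{+(3n+3)}$.

Let $\PP$ be the Easton support product of the forcings $\Add(\mu_{\alpha,n},\mu_{\alpha,n}^{++})$, and let $H=\seq{H_{\alpha,n}}$ be generic for~$\PP$. Let $r\colon D\times\w\to2$ be generic over $V_0[H]$ for the usual measure algebra. Put
\[ H_r=\seq{H_{\alpha,n}\,:\,r(\alpha,n)=1}\qquad\text{and}\qquad V=V_0[r,H_r]. \]
As an intermediate model, $V$ is a forcing extension of~$V_0$. It has the same cardinals as~$V_0$, and satisfies $2^{\aleph_0}=\kappa$.

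\begin{lemma}
In $V$, $\kappa$ is real-valued supercompact.
\end{lemma}

\begin{proof}
Fix a regular $\lambda>\kappa$, and let $j\colon V_0\to M$ be as above. Then $j(D)\cap\kappa=D$, and all other elements of $j(D)$ are above~$\lambda$. So $j(\PP)=\PP\times\PP'$, where~$\PP'$ is $\lambda^+$-closed in~$M$, and hence in~$V_0$. By GCH, $M$ contains at most $|j(\kappa^+)|\le\lambda^+$ dense subsets of~$\PP'$. We can therefore build in~$V_0$ a filter $H'\subseteq\PP'$ which is generic over~$M$. Then $H\times H'$ is generic over~$M$, and~$j$ lifts to $V_0[H]$.

Let $r'\colon(j(D)\setminus D)\times\w\to2$ be random over $V_0[H][r]$. Then $r\cup r'$ is random over $V_0[H]$, and so over $M[H\times H']$. Thus~$j$ lifts to $V_0[H][r]$, with
\[ j(r)=r\cup r'\qquad\text{and}\qquad j(H_r)=H_r\cup H'_{r'}. \]
Both of these belong to $V[r']$. Every element of~$V$ is the $\xi$-th element of $L[X,r,H_r]$, for some ordinal~$\xi$ and some set of ordinals $X\in V_0$, and~$j$ maps it to the $j(\xi)$-th element of $L[j(X),j(r),j(H_r)]$. So $j\rest V$ is definable in $V[r']$, uniformly in~$r'$.

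Each condition of the relevant measure algebra of~$V$ is met by such an~$r'$. Hence this algebra forces over~$V$ that the definition gives an elementary embedding of~$V$ extending $j\rest V_0$. For $Y\subseteq\Pow_\kappa\lambda$ in~$V$, let $m(Y)$ be the measure of the Boolean value of $j[\lambda]\in j(Y)$. Then~$m$ is a probability measure whose null ideal is fine, $\kappa$-complete and normal. Its projections take care of all smaller~$\lambda$.
\end{proof}

\begin{lemma}\label{lem:coding}
Let $\mu=\mu_{\alpha,n}$. In~$V$, $\mathfrak d_\mu>\mu^+$ if and only if $r(\alpha,n)=1$.
\end{lemma}

\begin{proof}
The part of $\PP$ below the coordinate $(\alpha,n)$ has size less than~$\mu$, and the part above it is $\mu^+$-closed.

If $r(\alpha,n)=0$, then $V\subseteq V_0[H^-][r]$, where~$H^-$ is~$H$ without this coordinate. Every function from~$\mu$ to~$\mu$ in that model is dominated by one in~$V_0$. So $\mathfrak d_\mu=\mu^+$ in~$V$.

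If $r(\alpha,n)=1$, then~$V$ contains the $\mu^{++}$ generic functions from~$\mu$ to~$\mu$ given by $H_{\alpha,n}$. Any~$\mu^+$ functions in~$V$ are dominated by members of a family of size~$\mu^+$ in $V_0[H]$. That family lies in the extension of~$V_0$ by the lower part of~$\PP$ and~$\mu^+$ of the generic functions. None of its members dominates any of the remaining generic functions. So $\mathfrak d_\mu>\mu^+$ in~$V$.
\end{proof}

If $V$ is a ccc extension of~$W$, then the two models agree on cardinals and on every~$\mathfrak d_\mu$. By Lemma~\ref{lem:coding}, $W$ contains the real $r(\alpha,\cdot)$ for each $\alpha\in D$. These reals are distinct, so $2^{\aleph_0}=\kappa$ in~$W$. This proves Theorem~\ref{thm:sharp}.

\end{document}
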